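# Eulerian Identities and the Standard Identity

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the Eulerian polynomial identities of $n\times n$ matrices do not all follow from the Amitsur–Levitzki identity. We deduce that the $2\times2$ matrices over an algebra with the standard identity of degree $m$ need not satisfy the standard identity of degree $2m$.

## 1. Introduction

The Amitsur–Levitzki theorem [AL] is the starting point of the study of polynomial identities of matrices. Consider the *standard polynomial*
$$
s_m(x_1,\dots,x_m)=\sum_{\sigma\in S_m}\operatorname{sgn}(\sigma)\,x_{\sigma(1)}\cdots x_{\sigma(m)} .
$$
The theorem says that $s_{2n}$ vanishes on the algebra $M_n$ of $n\times n$ matrices over a field. Throughout this article the field has characteristic zero. Algebras are associative, and need not have a unit.

Swan [S] restated this theorem in terms of Eulerian trails in directed graphs. Szigeti, Tuza and Révész [STR] used such trails to construct a large family of further identities. Let $\Gamma$ be a directed graph with vertices $1,\dots,k$ and edges $1,\dots,N$. Loops and multiple edges are allowed. Its *Eulerian polynomial* at the vertex $1$ is
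$$
P_\Gamma=\sum_\sigma\operatorname{sgn}(\sigma)\,x_{\sigma(1)}\cdots x_{\sigma(N)} . \tag{1.1}
$$
Here the sum is over all $\sigma\in S_N$ such that the edges $\sigma(1),\dots,\sigma(N)$ form a closed trail starting at that vertex.

Suppose that the edge $r$ goes from $i_r$ to $j_r$, and let $E_{ij}$ be the $k\times k$ matrix units. Then
$$
P_\Gamma=\bigl[\,s_N(x_1E_{i_1j_1},\dots,x_NE_{i_Nj_N})\,\bigr]_{11}. \tag{1.2}
$$
By the Amitsur–Levitzki theorem for $M_{kn}$, the polynomial $P_\Gamma$ is an identity of $M_n$ whenever $N\ge 2kn$. These are among the *Eulerian identities* of [STR].

Does every Eulerian identity of $M_n$ follow from $s_{2n}$? The results on this question known to us are all positive. Chang [C] derived from $s_{2n}$ the double Capelli identity, which corresponds to a graph with two vertices and no loops; see also [GS]. Domokos [D1] obtained further results of this kind. He proved that if an algebra $A$ satisfies $s_m$, then $M_k(A)$ satisfies the standard identity of degree
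$$
(m-1)k^2+1. \tag{1.3}
$$
For $A=M_n$ and $m=2n$ the degree $mk$ already suffices. So there is a second, closely related question: can (1.3) be replaced by $mk$ for every $A$?

Identities of other kinds are known not to follow from $s_{2n}$; see [D2, DF]. But as far as we know, both of the above questions have remained open. We answer both in the negative.

Let $\Gamma_n$ be the graph on the vertices $1,2$ with exactly $n$ edges from $i$ to $j$ for each of the four pairs $(i,j)$. Put $P_n=P_{\Gamma_n}$. This is an Eulerian identity of $M_n$ of degree $4n$.

Our main result is that *for $n\ge827$ the identity $P_n$ does not follow from $s_{2n}$*. Theorem 4.1 gives more: for large $n$ it does not follow even from $s_m$ with $m\ge1.99\,n$. As a consequence, the standard identity of $M_2(A)$ may require a degree greater than $2.013\,m-27$; see Theorem 5.1.

The proof produces a linear function which vanishes on the consequences of $s_m$ but not on $P_n$. These consequences are obtained by substituting $m$ words into $s_m$. Our function is made of determinants. This bounds the number of words of length one, and forces nearly all the other words to have length three.

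In Section 2 we construct a polynomial of degree $24$ which annihilates symmetrized products of words of lengths one and three, but does not vanish on $M_2$. In Section 3 we complete it to a central polynomial for $M_2$ made of determinants. In Section 4 we prove the main theorem by counting. In Section 5 we apply it to the algebra $M_2(A)$.

We employ several known ideas. The passage from commutative to non-commutative polynomials in Section 2 is due to Formanek [F]. Weak identities, and the use of alternating polynomials as dual bases, go back to Razmyslov [R1]. The sign twist in Section 4 is the multilinear form of the use of odd variables in [R2, K]. Navascués and Vértesi [NV] applied matrix identities and central polynomials to consecutive factors of a matrix product tensor, as we do here. Apart from the Amitsur–Levitzki theorem, no result from these works is needed in the proofs.

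The polynomials $P_n$ and $s_m$ have integer coefficients. Whether one follows from the other is a question of linear algebra over $\mathbb Q$. So we may and will work over $\mathbb C$.

## 2. A weak identity of degree 24

In this section we will construct the polynomial on which the rest of the proof depends. Denote by $U$ the four-dimensional vector space $M_2(\mathbb C)$, and by $V$ its dual. We regard elements of $U^{\otimes r}$ as linear functions on $V^{\otimes r}$, pairing the tensor factors in the same order. Products in the tensor algebras $T(U)$ and $T(V)$ will often be written without the sign $\otimes$.

For $\alpha\in V$ and $\beta\in V^{\otimes3}$ consider the formal series
$$
G=G(\alpha,\beta)=\sum_{r\ge0}(\alpha+\beta)^r \tag{2.1}
$$
in the completion of $T(V)$ by degree.

**Theorem 2.1.** *There is a multilinear polynomial $g$ of degree $24$ with integer coefficients which has the following two properties.*

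(i) *The polynomial $g$ takes a non-scalar value on the algebra $M_2(\mathbb C)$.*

(ii) *Take any $\varphi_1,\dots,\varphi_{24}\in U$ and evaluate $g(\varphi_1,\dots,\varphi_{24})$ in $T(U)$. The contraction of this tensor with any $24$ consecutive factors of any homogeneous component of any series (2.1) is zero.*

The proof will be given after three lemmas. For $\varphi\in U$ let $\partial_\varphi$ be the operator which contracts the last tensor factor with $\varphi$. It is zero on scalars. Put
$$
H=G\cdot(\mathbb C\oplus V\oplus V^{\otimes2}).
$$

**Lemma 2.2.** *The space $H$ is preserved by every $\partial_\varphi$. On this space we have*
$$
\bigl(\partial_\varphi^3-\varphi(\alpha)\,\partial_\varphi^2-\varphi^{\otimes3}(\beta)\bigr)\,\partial_\varphi^2=0. \tag{2.2}
$$

*Proof.* Write $\partial=\partial_\varphi$. If $h$ is homogeneous of positive degree, then $\partial(Gh)=G\,\partial h$. The equality $G=1+G(\alpha+\beta)$ gives
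$$
\partial G=\varphi(\alpha)\,G+G\,\partial\beta .
$$
Hence $H$ is preserved. Applying $\partial^2$ to the last equality we get
$$
\partial^3G=\varphi(\alpha)\,\partial^2G+\varphi^{\otimes3}(\beta)\,G.
$$
So the first factor in (2.2) annihilates $\mathbb C[\partial]\,G$.

Both $\partial(G\cdot V)$ and $\partial^2(G\cdot V^{\otimes2})$ lie in $\mathbb C\,G$. Therefore $\partial^2H\subset\mathbb C[\partial]\,G$, and (2.2) follows. $\square$

We will now eliminate $\alpha$ and $\beta$ from (2.2). Put
$$
(c_1,\dots,c_6)=(1,2,3,3,2,1).
$$
Take commuting variables $t_1,\dots,t_6$. Let $\omega$ be the determinant of the $6\times6$ matrix whose row number $r$ is
$$
\bigl(\,t_r^3,\ \ t_r^2,\ \ c_rt_r^2,\ \ 1,\ \ c_r,\ \ c_r^2\,\bigr). \tag{2.3}
$$
It is homogeneous of degree $7$. Write
$$
(t_1\cdots t_6)^2\,\omega=\sum_{k}\omega_k\,t_1^{k_1}\cdots t_6^{k_6}. \tag{2.4}
$$
Here $k=(k_1,\dots,k_6)$ has sum $19$, and the coefficients $\omega_k$ are integers.

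Introduce the polynomial in non-commuting variables $y,y',z_1,\dots,z_5$
$$
\Omega=\sum_k\omega_k\,(y+c_1y')^{k_1}z_1\,(y+c_2y')^{k_2}z_2\cdots z_5\,(y+c_6y')^{k_6}. \tag{2.5}
$$
It is homogeneous of total degree $24$.

**Lemma 2.3.** *The polynomial $\Omega$ vanishes whenever its variables are replaced by operators on $H$ of the form $\partial_\varphi$.*

*Proof.* Let $y=\partial_\varphi$ and $y'=\partial_{\varphi'}$, so that $y+cy'=\partial_{\varphi+c\varphi'}$. Choose numbers $b_0,b_1,b_2$ such that
$$
(\varphi+c\varphi')^{\otimes3}(\beta)=b_0+b_1c+b_2c^2\qquad\text{for } c=1,2,3.
$$
Put
$$
\chi_r(t)=t^3-\bigl(\varphi(\alpha)+c_r\varphi'(\alpha)\bigr)t^2-(b_0+b_1c_r+b_2c_r^2).
$$
By Lemma 2.2 the polynomial $t^2\chi_r(t)$ annihilates the operator $y+c_ry'$.

By column operations we can replace the first entry of each row (2.3) by $\chi_r(t_r)$. Expand the determinant along the first column. We find that (2.4) belongs to the ideal generated by the six polynomials $t_r^2\chi_r(t_r)$.

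Thus $\Omega$ is a sum of products, each of which has $t^2\chi_r(t)$ at $t=y+c_ry'$ as a factor for some $r$. All these products vanish. $\square$

**Lemma 2.4.** *The polynomial $\Omega$ takes a non-scalar value on $M_2(\mathbb C)$.*

*Proof.* Put $y=E_{11}$ and $y'=E_{12}+E_{21}$. The matrix $y+cy'$ has trace $1$ and determinant $-c^2$. For $c=1,2,3$ its eigenvalues $\tau_c^+$ and $\tau_c^-$ are distinct and non-zero. Put
$$
(t_1,\dots,t_6)=(\tau_1^+,\tau_2^+,\tau_3^+,\tau_3^-,\tau_2^-,\tau_1^-).
$$

For $c=1,2,3$ subtract row $7-c$ of the matrix (2.3) from row $c$. The result is
$$
(\tau_c^+-\tau_c^-)\cdot(\,1+c^2,\ 1,\ c,\ 0,\ 0,\ 0\,).
$$
So the matrix becomes block triangular. Both of its diagonal $3\times3$ blocks are invertible, because the functions $1,c,c^2$ are linearly independent on $\{1,2,3\}$. Hence $\omega\ne0$ at the chosen point.

Let $\Pi_r$ be the spectral projector of $y+c_ry'$ for the eigenvalue $t_r$. It has rank one. Choose non-zero matrices $z_r$ with $z_r=\Pi_rz_r\Pi_{r+1}$. Each $z_r$ maps the image of $\Pi_{r+1}$ onto that of $\Pi_r$, so $z_1\cdots z_5\ne0$. Therefore
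$$
\Pi_1\,\Omega\,\Pi_6=(t_1\cdots t_6)^2\,\omega\cdot z_1\cdots z_5\ne0 .
$$
Since $\Pi_1\Pi_6=0$, this value of $\Omega$ is not a scalar. $\square$

*Proof of Theorem 2.1.* By Lemma 2.4 some multihomogeneous component of $\Omega$ takes a non-scalar value on $M_2(\mathbb C)$. Let $g$ be the complete linearization of that component. It has degree $24$ and integer coefficients, and it satisfies (i).

The operators $\partial_\varphi$ form a vector space. So the vanishing in Lemma 2.3 passes to the components of $\Omega$ and to their linearizations. For any $\psi_1,\dots,\psi_l\in U$ the series $\partial_{\psi_1}\cdots\partial_{\psi_l}G$ lies in $H$. Hence
$$
g(\partial_{\varphi_1},\dots,\partial_{\varphi_{24}})\,\partial_{\psi_1}\cdots\partial_{\psi_l}\,G=0 .
$$
The left hand side is the contraction of the last $24+l$ factors of $G$ with
$$
g(\varphi_1,\dots,\varphi_{24})\otimes\psi_1\otimes\cdots\otimes\psi_l .
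$$
As $l\ge0$ and $\psi_1,\dots,\psi_l$ are arbitrary, we obtain (ii). $\square$

## 3. Central polynomials made of determinants

In this section we will construct the linear function used to separate $P_n$ from the consequences of $s_m$. Let
$$
\mu:T(U)\to M_2(\mathbb C)
$$
be the algebra homomorphism which is the identity on $U$. Choose a basis $q_0,q_1,q_2,q_3$ of $U$ whose matrix products are those of the quaternions $1,\mathbf i,\mathbf j,\mathbf k$. Put
$$
D=s_4(q_0,q_1,q_2,q_3)\in U^{\otimes4}.
$$
As a function of four vectors from $V$, this is a determinant.

Call an element of $U^{\otimes4j}$ *balanced* if it is a linear combination of tensors obtained from $D^{\otimes j}$ by permuting the $4j$ factors. A product of balanced elements is balanced.

**Lemma 3.1.** *A balanced element of $U^{\otimes4j}$ vanishes on $v_1\otimes\cdots\otimes v_{4j}$ if more than $j$ of the vectors $v_r\in V$ coincide.*

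*Proof.* In any product of $j$ determinants, two of the coinciding vectors enter the same determinant. $\square$

Expand $D$ along the first tensor factor:
$$
D=\sum_{a=0}^3q_a\otimes Y_a,\qquad Y_a=(-1)^a\,s_3(q_0,\dots,\widehat{q_a},\dots,q_3)\in U^{\otimes3}. \tag{3.1}
$$
We have $s_3(\mathbf i,\mathbf j,\mathbf k)=-6$ and $s_3(1,x,y)=xy-yx$. It follows that
$$
\mu(Y_a)=-\kappa_a\,q_a,\qquad(\kappa_0,\kappa_1,\kappa_2,\kappa_3)=(6,2,2,2). \tag{3.2}
$$

For any multilinear polynomial $h$ of degree $d$ define an element of $U^{\otimes4(d+1)}$ by
$$
\widetilde h=\sum_{a_1,\dots,a_d,\,b}\ h(q_{a_1},\dots,q_{a_d})\otimes q_b\otimes h(Y_{a_1},\dots,Y_{a_d})\otimes Y_b . \tag{3.3}
$$
Here $h$ is evaluated in $T(U)$, and all the indices run through $0,1,2,3$.

**Proposition 3.2.** *The element $\widetilde h$ is balanced. If $h$ has real coefficients and takes a non-scalar value on $M_2(\mathbb C)$, then $\mu(\widetilde h)$ is a non-zero scalar matrix.*

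*Proof.* Fix a monomial in each of the two copies of $h$ in (3.3). By (3.1), summation over each of the $d+1$ indices gives one copy of $D$, placed in four of the tensor factors. This proves the first statement.

For $a=(a_1,\dots,a_d)$ denote by $h_a$ the value of $h(q_{a_1},\dots,q_{a_d})$ in $M_2(\mathbb C)$. Any two of the matrices $q_0,\dots,q_3$ commute or anticommute. So $h_a$ is a real multiple of one of them. By (3.2),
$$
\mu(\widetilde h)=(-1)^{d+1}\sum_a\kappa_{a_1}\cdots\kappa_{a_d}\ h_a\,\Theta(h_a),
\qquad\text{where}\quad
\Theta(x)=\sum_b\kappa_b\,q_b\,x\,q_b .
$$
Direct multiplication gives $\Theta(q_0)=0$ and $\Theta(q_c)=8q_c$ for $c=1,2,3$.

Hence $h_a\Theta(h_a)$ is zero when $h_a$ is a scalar, and is a negative real scalar otherwise. Since $h$ is multilinear, the second case occurs for at least one $a$. All the numbers $\kappa_a$ are positive, so there is no cancellation. $\square$

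From now on we fix $n\ge2$ and put
$$
\ell=\Bigl\lfloor\frac{n-2}{25}\Bigr\rfloor . \tag{3.4}
$$
Introduce the following $\ell$ intervals in the set $\{1,\dots,4n\}$:
$$
I_r=\{\,100(r-1)+1,\dots,100(r-1)+24\,\},\qquad r=1,\dots,\ell .
$$
There are $76$ positions between any two consecutive intervals.

**Corollary 3.3.** *There is a balanced element $f\in U^{\otimes4n}$ with the following two properties.*

(i) *The matrix $\mu(f)$ is a non-zero scalar.*

(ii) *Let $w'\otimes w\otimes w''\in V^{\otimes4n}$, where $w'$ and $w''$ are homogeneous and $w$ is a homogeneous component of a series (2.1). If the positions occupied by $w$ contain one of the intervals $I_r$, then $f(w'\otimes w\otimes w'')=0$.*

*Proof.* The number $n-25\ell$ is at least $2$, so it equals $2j_1+3j_2$ with $j_1,j_2\ge0$. Take $h_1=x_1$ and $h_2=x_1x_2$, and let $g$ be as in Theorem 2.1. The elements $\widetilde g,\widetilde h_1,\widetilde h_2$ have degrees $100,8,12$. Put
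$$
f=\widetilde g^{\,\otimes\ell}\otimes\widetilde h_1^{\,\otimes j_1}\otimes\widetilde h_2^{\,\otimes j_2}.
$$
By Proposition 3.2 this element is balanced and satisfies (i).

By (3.3), for each $r$ it is a sum of tensors having a factor $g(q_{a_1},\dots,q_{a_{24}})$ in the positions $I_r$. So (ii) follows from Theorem 2.1. $\square$

## 4. Consequences of the standard identity

We keep the notation (3.4). The following theorem is the main result of this article.

**Theorem 4.1.** *Suppose that $n\ge2$ and*
$$
3m>6n+32-\ell . \tag{4.1}
$$
*Then $P_n$ is not a consequence of $s_m$.*

Put $N=4n$. Let $\mathcal P$ be the space of multilinear polynomials in $x_1,\dots,x_N$. The consequences of $s_m$ in $\mathcal P$ are spanned by the elements
$$
u'\,s_m(u_1,\dots,u_m)\,u'' . \tag{4.2}
$$
Here $u',u_1,\dots,u_m,u''$ are words which together contain each variable once, and $u_1,\dots,u_m$ are non-empty.

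Let $e_{ij}$ be the basis of $V$ dual to the basis $E_{ij}$ of $U$. If the edge $r$ of $\Gamma_n$ goes from $i$ to $j$, put $v_r=e_{ij}$. Define a linear map $\pi:\mathcal P\to V^{\otimes N}$ by
$$
\pi(x_{\sigma(1)}\cdots x_{\sigma(N)})=\operatorname{sgn}(\sigma)\,v_{\sigma(1)}\otimes\cdots\otimes v_{\sigma(N)} .
$$
Take $f$ from Corollary 3.3. Theorem 4.1 is an immediate consequence of the next two propositions.

**Proposition 4.2.** *We have $f(\pi(P_n))\ne0$.*

*Proof.* The signs in (1.1) cancel against those in the definition of $\pi$. Thus
$$
\pi(P_n)=(n!)^4\sum e_{i_0i_1}\otimes e_{i_1i_2}\otimes\cdots\otimes e_{i_{N-1}i_N}.
$$
The sum is over all sequences with $i_0=i_N=1$ for which each of the four vectors $e_{ij}$ occurs exactly $n$ times.

If this last condition fails, then some $e_{ij}$ occurs more than $n$ times, and $f$ vanishes on the term by Lemma 3.1. So we may drop the condition when we apply $f$. By the rule of matrix multiplication,
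$$
f(\pi(P_n))=(n!)^4\,[\mu(f)]_{11}.
$$
This is non-zero by Corollary 3.3(i). $\square$

**Proposition 4.3.** *Under the assumption (4.1), the function $f\circ\pi$ vanishes on every element (4.2).*

*Proof.* Interchanging two adjacent words of lengths $a$ and $b$ multiplies the sign of a permutation of the variables by $(-1)^{ab}$. So up to an overall sign, the image of (4.2) under $\pi$ is
$$
R=\sum_{\tau\in S_m}\varepsilon(\tau)\ w'\,w_{\tau(1)}\cdots w_{\tau(m)}\,w'' . \tag{4.3}
$$
Here $w',w_1,\dots,w_m,w''\in T(V)$ are homogeneous, and their degrees are the lengths of the corresponding words. The sign $\varepsilon(\tau)$ is a product over the pairs of factors whose order is reversed by $\tau$. A pair contributes $+1$ if both degrees are odd, and $-1$ otherwise.

We will prove that $f(R)=0$ for arbitrary homogeneous tensors of these degrees. Let $m_j$ be the number of tensors of degree $j$ among $w_1,\dots,w_m$.

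Reordering $w_1,\dots,w_m$ changes $R$ at most by a sign. Moreover, $R$ is symmetric in the arguments of any fixed odd degree, and alternating in the arguments of any fixed even degree. Since $\dim V^{\otimes2}=16$, we may assume that
$$
m_2\le16 . \tag{4.4}
$$

A symmetric multilinear function is determined by its values on equal arguments. So we may assume that all the $w_i$ of degree one equal the same $\alpha\in V$, and all those of degree three equal the same $\beta\in V^{\otimes3}$. Every term of (4.3) then has $\alpha$ in $m_1$ of its tensor factors. By Lemma 3.1 we may also assume that
$$
m_1\le n . \tag{4.5}
$$

Call $w_i$ *exceptional* if its degree is neither one nor three. Let $e$ be the number of exceptional tensors, and list them last among $w_1,\dots,w_m$.

Collect the terms of (4.3) in which the exceptional tensors appear in a given order, say $\xi_1,\dots,\xi_e$. Up to a sign and the factor $m_1!\,m_3!$, their sum is the coefficient of $a^{m_1}b^{m_3}$ in
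$$
w'\,G_0\,\xi_1\,G_1\,\xi_2\cdots\xi_e\,G_e\,w'',\qquad G_i=G(\eta_ia\,\alpha,\ \eta_ib\,\beta). \tag{4.6}
$$
Here $a$ and $b$ are scalar parameters. The sign $\eta_i$ is $-1$ to the power of the number of tensors of even degree among $\xi_1,\dots,\xi_i$. So it suffices to show that $f$ vanishes on the component of degree $N$ of (4.6), for all $a,b\in\mathbb C$.

That component is a sum of products in which each $G_i$ is replaced by one of its homogeneous components. Take one such product, and suppose that $f$ does not vanish on it.

By Corollary 3.3(ii), none of the intervals $I_1,\dots,I_\ell$ lies within the positions occupied by a single $G_i$. So each of these intervals meets the positions of $w'$, of $w''$ or of an exceptional tensor.

Let us count how many intervals each of these tensors can meet. The tensors $w'$ and $w''$ meet at most $\deg w'$ and $\deg w''$ intervals respectively. A tensor of degree two meets at most one.

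A tensor of degree $j\ge4$ meets at most $j-3$ intervals. This is clear if it meets at most one. If it meets $p\ge2$ of them, then $j\ge76(p-1)+2\ge p+3$. Altogether,
$$
\ell\le\deg w'+\deg w''+m_2+\sum_{j\ge4}(j-3)\,m_j . \tag{4.7}
$$

On the other hand, the total degree of (4.3) is
$$
4n=\deg w'+\deg w''+3m-2m_1-m_2+\sum_{j\ge4}(j-3)\,m_j .
$$
Combining this with (4.4), (4.5) and (4.7) we get
$$
\ell\le4n-3m+2m_1+2m_2\le6n-3m+32 .
$$
This contradicts (4.1). $\square$

For $m=2n$ the condition (4.1) reads $\ell\ge33$. So we obtain the answer to the first question of Section 1.

**Corollary 4.4.** *For every $n\ge827$ the Eulerian identity $P_n$ of the algebra $M_n$ is not a consequence of the standard identity $s_{2n}$.*

For even $m$ the polynomial $s_m$ vanishes when one of its arguments is $1$. Hence Corollary 4.4 remains true if consequences are understood in the class of unital algebras.

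## 5. Standard identities of the algebra $M_2(A)$

Here we will answer the second question of Section 1. Denote by $d(m)$ the least $N$ such that $M_2(A)$ satisfies $s_N$ for every algebra $A$ satisfying $s_m$. The bound (1.3) of Domokos gives $d(m)\le4m-3$. For even $m$, the algebra $A=M_{m/2}$ gives $d(m)\ge2m$.

**Theorem 5.1.** *We have $d(m)>2m$ for every even $m\ge1654$. For every $m\ge15$ we have*
$$
d(m)>\frac{300\,m-3900}{149}. \tag{5.1}
$$

*Proof.* Suppose that $m$ and $n\ge2$ satisfy (4.1). Let $A$ be the quotient of the free algebra on $x_1,\dots,x_{4n}$ by all consequences of $s_m$ and all words of length greater than $4n$. This algebra is finite-dimensional and satisfies $s_m$.

By Theorem 4.1 the image of $P_n$ in $A$ is non-zero. By (1.2) the algebra $M_2(A)$ does not satisfy $s_{4n}$. Since $s_N$ implies $s_{N+1}$, it follows that $d(m)>4n$.

Taking $n=m/2\ge827$ gives the first statement. For the second, take
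$$
n=\Bigl\lfloor\frac{75m-827}{149}\Bigr\rfloor .
$$
Then $n\ge2$ for $m\ge15$. By (3.4) we have $\ell\ge(n-26)/25$. Therefore
$$
6n+32-\ell\le\frac{149\,n+826}{25}\le\frac{75\,m-1}{25}<3m,
$$
so (4.1) holds. Finally, $n\ge(75m-975)/149$, which gives (5.1). $\square$

Thus for $k=2$ the degree $mk$ is exceeded by a constant factor:
$$
2<\frac{300}{149}\le\liminf_{m\to\infty}\frac{d(m)}m\le\limsup_{m\to\infty}\frac{d(m)}m\le4 .
$$
We have not tried to optimize the numbers $827$ and $300/149$, and we do not determine the asymptotic value of $d(m)/m$. Our argument also leaves open whether (1.3) can be replaced by $mk$ for a given $k\ge3$, or by $Cmk$ for all $k$ with an absolute constant $C$.
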